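# Limits of primitive elements in the space of currents of a free group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a free group of finite rank at least 3. We prove that a geodesic current on $F$ is a limit of weighted primitive elements if and only if its Whitehead graph, in every basis, is disconnected or has a cut vertex. This identifies the minimal set for the action of $\mathrm{Out}(F)$ on projective currents, and shows that membership in it depends only on the support. We also show that it is the limit set of the action, and determine the currents whose orbit closure is the cone over it.

## 1. Introduction

This paper is about the closure of the set of primitive elements in the space $\mathcal C$ of geodesic currents of a free group $F$. A reader who comes from surfaces may expect this to be a settled matter. On a closed orientable surface the limits of weighted simple curves are the measured laminations, and Bonahon [Bo] recognized them among all currents by the single equation $\iota(\mu,\mu)=0$. For free groups the corresponding set,
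$$\mathcal M=\overline{\{t\cdot\eta_g \text{ with } t\ge 0 \text{ and } g\in F\text{ primitive}\}}\subset\mathcal C,$$
was introduced by Martin [Ma] in 1995. Here $\eta_g$ is the counting current of $g$. Kapovich and Lustig [KL1] proved that, in rank at least 3, its projectivization $\mathcal{PM}$ is contained in every non-empty closed $\mathrm{Out}(F)$-invariant subset of the space $\mathcal{PC}$ of projective currents. The set $\mathcal M$ stands in for the space of measured laminations in [BR, Ha, NPR].

But which currents belong to it? There are examples, such as the currents carried by a proper free factor and the attracting currents of fully irreducible automorphisms [Ma, KL1]. As far as we know, there has been no intrinsic description.

There is a classical obstruction. The *Whitehead graph* of a current $\mu$ in a basis $B$ has vertex set $B\cup B^{-1}$, with $x$ and $y$ joined when the word $x^{-1}y$ has positive $\mu$-weight. Whitehead [Wh] showed that for a primitive element this graph is disconnected or has a cut vertex, and this property passes to limits. Our main result is that there is no other obstruction. It also gives a replacement for Bonahon's equation, in terms of the *width*
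$$\omega(\mu)=\inf\{\mu(U\times(\partial F\setminus U))\text{ with }U\subset\partial F\text{ open, closed, non-empty and proper}\}.$$

**Theorem 1.1.** *Let $F$ be a free group of finite rank $n\ge3$. The following are equivalent for a current $\mu$ on $F$:*

1. *$\mu\in\mathcal M$.*
2. *$\omega(\mu)=0$.*
3. *In every basis of $F$, the Whitehead graph of $\mu$ is disconnected or has a cut vertex.*

The assumption on the rank is needed. In the free group on $a,b$ the current $\eta_a+\eta_b$ has width zero, but no cyclically reduced primitive word contains both $a^{\pm2}$ and $b^{\pm2}$.

Condition (3) only sees the support of $\mu$ and is inherited by smaller supports. Condition (2) does not even see the group. We thus get at once:

**Corollary 1.2.** *Suppose that $n\ge3$. If $\mu\in\mathcal M$, then every current whose support is contained in that of $\mu$ belongs to $\mathcal M$. If $F'\subset F$ has finite index, then a current on $F$ is a limit of weighted primitive elements of $F$ if and only if, as a current on $F'$, it is a limit of weighted primitive elements of $F'$.* ∎

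Next we show that $\mathcal{PM}$ is the limit set of the action: it accounts for everything that an orbit closure gains by projectivizing.

**Theorem 1.3.** *Suppose that $n\ge 3$. For every non-zero current $\nu$ we have*
$$\overline{\mathrm{Out}(F)\cdot[\nu]}=\mathcal P\big(\overline{\mathrm{Out}(F)\cdot\nu}\big)\cup\mathcal{PM}.$$
*If $\nu$ has full support or is a counting current, then this set is $\mathrm{Out}(F)\cdot[\nu]\cup\mathcal{PM}$.*

We do not classify all orbit closures in $\mathcal C$ itself, but we determine when the closure is $\mathcal M$. For a free factor $P$, let $\mu|_P$ be the current on $P$ obtained by restricting $\mu$ to pairs of points in $\partial P$.

**Theorem 1.4.** *Suppose that $n\ge3$. The following are equivalent for a non-zero current $\mu$:*

- (a) *$\overline{\mathrm{Out}(F)\cdot\mu}=\mathcal M$.*
- (b) *$0\in\overline{\mathrm{Out}(F)\cdot\mu}$.*
- (c) *$\omega(\mu|_P)=0$ for every non-trivial free factor $P$, including $P=F$.*

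Finally, some authors count all currents among the duals of an $\mathbb R$-tree [CH], while others only count those in $\mathcal M$ [BR, NPR]. Free arational trees are indecomposable [Re], so the next result shows that for them the two conventions agree. Such trees can have many ergodic dual currents [BFK].

**Theorem 1.5.** *Suppose that $n\ge3$ and let $T$ be a free indecomposable tree in the boundary of Outer space. Every current dual to $T$ belongs to $\mathcal M$.*

### An easy case

Suppose that we have primitive elements whose axes, together with their translates, accumulate only on the support of $\mu$. Any projective limit of their counting currents lies in $\mathcal{PM}$ and lives on that support. If the support carries only one projective current, then $\mu\in\mathcal M$.

If instead it carries two ergodic ones, then this argument yields one point of the segment between them, and we do not get to choose which. Knowing that both endpoints lie in $\mathcal M$ would not be enough either, because $\mathcal M$ is not convex: the sum of the counting currents of all primitive words of length at most 2 has a complete Whitehead graph. The real task is to approximate the ergodic components simultaneously, by elements that fit together.

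### Section-by-section summary

In Section 2 we recall facts about currents and Whitehead graphs, and reduce the problem to approximating by *separable* currents. In Section 3 we build a sequence of train tracks from condition (3), and show that an edge of very small weight can be removed at little cost. In Section 4 we show that each long edge of such a track is essentially used only by leaves with one particular statistic, which we call its color. In Section 5 we replace all leaves of one color by a single loop, and prove Theorem 1.1. Theorems 1.4, 1.3 and 1.5 are proved in Sections 6, 7 and 8. A lemma on free splittings is deferred to the appendix.

### Where the ideas come from

The strategy is that of Erlandsson, Gendulphe, Pasquinelli and Souto [EGPS], who determined the closure of the set of two-sided curves on a non-orientable surface. Building on an idea of Lenzhen and Masur [LM], they take a train track with edges of comparable lengths and use Birkhoff's theorem to put distinct ergodic components on disjoint subtracks. They then replace each component by a curve of the desired kind. Our Lemma 3.3 and Theorem 4.1 are modeled on their Lemma 3.3 and Theorem 4.1. The implication (b)⇒(a) above follows their Proposition 6.2.

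A current of width zero can, however, be an arbitrary current on a proper free factor. It may have a continuum of ergodic components, and part of a train track may never split. We therefore work only with the longest edges and replace only one color. To find a color that can be replaced, we compare two moments of the splitting sequence.

### Related work

Sequences of unfoldings were used to study currents by Coulbois and Hilion [CH] and by Namazi, Pettet and Reynolds [NPR]. The latter prove, for reduced unfolding sequences, that distinct ergodic currents concentrate on distinct edges. Section 2.2 adapts to currents arguments that are standard for finite sets of words; see Stallings [St] and Cashen–Macura [CM]. The computation with Nielsen automorphisms in Section 6 is a variant of one in [KL1].

## 2. Preliminaries

Unless we say otherwise, $F$ has rank $n\ge2$.

### 2.1. Currents

Let $\partial^2F$ be the set of ordered pairs of distinct points of $\partial F$. A *current* is a Radon measure on $\partial^2F$ invariant under $F$ and under the flip. The points of its support are its *leaves*. We refer to [Ka] for the facts in this subsection.

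A *marked graph* is a finite connected graph $G$ with all valences at least 3, together with an identification of $\pi_1(G)$ with $F$. It has at most $3n-3$ edges. Vertices of valence 2 created by a construction will be erased. Points of $\partial^2F$ are oriented lines in the universal cover $\tilde G$.

For a reduced edge path $p$ in $G$, let $\mu_G(p)$ be the measure of the set of lines containing a given lift of $p$. Set $\mu_G(p)=0$ if $p$ is not reduced. Writing $\bar p$ for the reversed path, these *weights* satisfy
$$\mu_G(p)=\mu_G(\bar p)=\sum_x\mu_G(px)=\sum_x\mu_G(xp),\tag{2.1}$$
where $x$ runs over the oriented edges that can be attached to $p$. The weights identify $\mathcal C$, with its weak-* topology, with the space of non-negative solutions of (2.1) with the product topology.

The *counting current* $\eta_g$ gives to $p$ the number of occurrences of $p$ or $\bar p$ in the reduced loop representing $g$. Multiples of counting currents are dense in $\mathcal C$.

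We identify a basis $B$ with the corresponding rose and set $\|\mu\|_B=\sum_{b\in B}\mu_B(b)$. We fix one basis $A$, and write $\mu(v)$ and $\|\mu\|$ for $\mu_A(v)$ and $\|\mu\|_A$. The sets $\{\|\mu\|\le K\}$ are compact.

Let $\Sigma$ be the space of bi-infinite reduced words $\xi=(\xi_i)_{i\in\mathbb Z}$ in $A$. Currents are the same thing as finite measures on $\Sigma$ invariant under the shift and under $(\xi_i)\mapsto(\xi_{-i}^{-1})$. The cylinder of a word $v$ has measure $\mu(v)$, and so $\mu(\Sigma)=2\|\mu\|$.

The width is $\mathrm{Out}(F)$-invariant, homogeneous and monotone in $\mu$. Since an edge of $\tilde G$ cuts $\partial F$ in two, we have
$$\omega(\mu)\le\mu_G(e)\tag{2.2}$$
for every edge $e$ of every marked graph $G$. In particular $\omega(\eta_g)=0$ if $g$ is primitive.

### 2.2. Whitehead graphs

The Whitehead graph $W_z$ of $\mu$ at a vertex $z$ of $G$ has as vertices the oriented edges starting at $z$, with $x$ and $y$ joined if $\mu_G(\bar xy)>0$. A graph is *2-connected* if it is connected and has no cut vertex.

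**Lemma 2.1.** *If all Whitehead graphs of $\mu$ in some marked graph $G$ are 2-connected, then $\omega$ has a positive lower bound on a neighborhood of $\mu$.*

*Proof.* Let $2\kappa$ be the smallest positive number of the form $\mu_G(\bar xy)$. Every $\nu$ close to $\mu$ satisfies $\nu_G(\bar xy)>\kappa$ whenever $\mu_G(\bar xy)>0$.

Let $\partial F=U\sqcup U'$ be a partition into non-empty open sets. Say that an oriented edge of $\tilde G$ has type $U$, or type $U'$, if all the ends ahead of it lie in that set. Otherwise call it mixed. By compactness, only finitely many of the edges pointing away from a base vertex are mixed. Let $z$ be the endpoint of a farthest one, or the base vertex if there is none.

All edges starting at $z$ and pointing away from the base vertex have a type, and both types occur. These edges make up all the vertices of the Whitehead graph at $z$ except at most one. By 2-connectedness, some $x$ of type $U$ is joined to some $y$ of type $U'$. Every line containing $\bar xy$ lies in $U\times U'$, and hence $\nu(U\times U')>\kappa$. ∎

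**Lemma 2.2.** *Under the assumption of Lemma 2.1, the Whitehead graph of $\mu$ in some basis is 2-connected.*

*Proof.* It suffices to show that the assumption survives the collapse of an edge $e$ going from $z$ to $z'\ne z$. The Whitehead graph $W$ at the new vertex consists of the connected graphs $W_z-e$ and $W_{z'}-\bar e$, where a vertex $x$ of the first is joined to a vertex $y$ of the second if $\mu_G(\bar xey)>0$. By (2.1), contracting the second subgraph to a point turns $W$ into $W_z$, up to multiple edges. Thus $W$ is connected, and remains so after deleting a vertex of the first subgraph. By symmetry the same holds for vertices of the second. ∎

### 2.3. Separable currents

A current $\mu$ is *separable* if $F=P_1*P_2$ with both factors non-trivial, in such a way that every leaf has a translate in $\partial^2P_1$ or in $\partial^2P_2$. In this case let $B_i$ be a basis of $P_i$ and put $B=B_1\cup B_2$. Then $\mu_B$ vanishes on words involving both $B_1$ and $B_2$, and on words in $B_i$ it agrees with the weights of $\mu|_{P_i}$.

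A current is separable if and only if it gives weight zero to some edge of some marked graph. In one direction, join roses for $P_1$ and $P_2$ by an edge. In the other, take the fundamental groups of the components of the complement of the edge, adding a cyclic factor if the edge does not separate.

It follows that $\mu$ is separable if one of its Whitehead graphs is disconnected: we can blow up the vertex into an edge that no leaf crosses.

**Lemma 2.3.** *If $n\ge3$, then every separable current belongs to $\mathcal M$.*

*Proof.* Keep the notation above, with $P_1$ of rank at least 2. By density of the multiples of counting currents in each factor, it suffices to treat $s\eta_u+t\eta_w$, where $s,t>0$ and where $u$ and $w$ are non-trivial cyclically reduced words in $B_1$ and $B_2$ respectively.

Choose $a\in B_1$ which does not commute with $u$. The element $aw^l$ is primitive. The automorphism which fixes $P_1$ and conjugates $P_2$ by $u^k$ sends it to a conjugate of
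$$g=(u^{-k}au^k)\,w^l.$$
Since $a$ does not fix the point $u^\infty\in\partial F$, the cancellation in $u^{-k}au^k$ is bounded independently of $k$. Hence each weight of $\eta_g$ differs from that of $2k\eta_u+l\eta_w$ by an amount bounded independently of $k,l\ge1$. Divide by $m$, and let $m\to\infty$ with $2k/m\to s$ and $l/m\to t$. ∎

## 3. Train tracks

### 3.1. Labels and tiles

A *train track* for a current $\nu$ is a marked graph $G$ whose oriented edges are labeled by non-empty reduced words in $A$, subject to the following conditions:

- opposite edges have inverse labels;
- reading labels along loops induces the marking;
- there is no cancellation between the labels of $x$ and $y$ if $\nu_G(xy)>0$.

We write $|p|$ for the number of letters in the label of a path $p$, and call it the *length* of $p$.

The labels define an equivariant map from $\tilde G$ to the Cayley tree, and this map is injective on each leaf of $\nu$. Thus every $\xi\in\Sigma$ in the support of $\nu$ is tiled by the labels of the successive edges of the corresponding line in $\tilde G$. The *central tile* is the one containing $\xi_0$.

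Suppose we prescribe a path $p$ of tiles starting with the central one, together with the position of $\xi_0$ in that tile. This amounts to asking that the line contain one particular lift of $p$, so the set of such $\xi$ has measure $\nu_G(p)$. It follows that
$$\nu\{\xi\text{ with central tile }e\text{ or }\bar e\}=2\,|e|\,\nu_G(e),\qquad\text{and so}\qquad\sum_e|e|\,\nu_G(e)=\|\nu\|,\tag{3.1}$$
where the sum is over unoriented edges. It also follows that
$$\nu(v)=\sum_pN(v,p)\,\nu_G(p)\tag{3.2}$$
for every reduced word $v$. Here $N(v,p)$ counts the occurrences of $v$ in the label of $p$ which begin in the first edge and end in the last. Only paths with at most $|v|$ edges contribute.

From now on we fix a current $\mu$ with $\|\mu\|=1$. A train track for $\mu$ is also one for every current $\nu\le\mu$. A path in it is *legal* if $\mu_G(xy)>0$ for any two consecutive edges $x,y$. For a *legal loop* we ask this cyclically. The reverse of a legal path is legal, legal paths have reduced labels, and legal loops have cyclically reduced labels.

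### 3.2. Splitting

**Proposition 3.1.** *Suppose that $\mu$ satisfies condition (3) of Theorem 1.1 and is not separable. Then there are train tracks $G_0,G_1,\dots$ for $\mu$, where $G_0$ is the rose of $A$, and label-preserving homotopy equivalences $G_{k+1}\to G_k$ sending each edge to a path of at most three edges. The length $L_k$ of a longest edge of $G_k$ is non-decreasing and tends to $\infty$.*

*Proof.* Suppose that $G_k$ has been constructed. Its Whitehead graphs are connected because $\mu$ is not separable. By Lemma 2.2, one of them, say $W_z$, has a cut vertex $d$. Divide the other vertices of $W_z$ into non-empty sets $Y_1,Y_2$ with no edge between them.

Replace $z$ by two vertices $z_1,z_2$, attaching the half-edges in $Y_i$ to $z_i$. Replace $d$ by two edges $d_1,d_2$ with the same label as $d$, where $d_i$ starts at $z_i$. Both end at the vertex to which the terminal half-edge of $d$ is now attached. Folding $d_1$ with $d_2$ gives back $G_k$, and this fold is a homotopy equivalence because $z_1\neq z_2$.

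Every leaf lifts to the new graph. Indeed, a turn that it takes at $z$ either stays within one $Y_i$, or goes between $d$ and some $Y_i$, and in the latter case we use $d_i$. So the labels do not cancel along leaves.

Now erase those among $z_1,z_2$ which have valence 2. The concatenated labels are reduced, because the only element of the corresponding $Y_i$ is joined to $d$ in $W_z$. The result is $G_{k+1}$.

At most two vertices were erased, so each edge maps to at most three edges. The map is onto, so $L_{k+1}\ge L_k$. The total length has grown by $|d|\ge1$ and the number of edges is bounded, so $L_k\to\infty$. ∎

Since $\mu$ is not separable, each edge of $G_k$ lies on a leaf. Its image in $G_j$ is therefore a legal path for all $j\le k$.

### 3.3. Two lemmas on closing up paths

We will approximate finitely many weights at a time. Fix $r\ge1$, let $V$ be the set of reduced words of length $r$, and give $\mathbb R^V$ the maximum norm. For a current $\nu$ put $c(\nu)=(\nu(v))_{v\in V}$. For a reduced word $u$, or a path with label $u$, let $c(u)\in\mathbb R^V$ be the vector whose $v$-entry counts the occurrences of $v$ or $v^{-1}$ in $u$. Then
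$$|c(u)|\le|u|,\qquad|c(uu')-c(u)-c(u')|\le r,\qquad|c(\eta_g)-c(g)|\le r\tag{3.3}$$
whenever $uu'$ is reduced as written and $g$ is cyclically reduced.

**Lemma 3.2.** *Every legal path is a concatenation of at most $6n$ legal loops and at most $6n$ single edges.*

*Proof.* Let $x$ be the first oriented edge of the path, and cut just before and just after its last occurrence. The first piece is empty or a legal loop, the second is $x$, and the third does not contain $x$. Repeat with the third piece. There are fewer than $6n$ oriented edges. ∎

**Lemma 3.3.** *There is $C=C(n,r)$ with the following property. Let $G$ be a train track for $\mu$ with edges of length at most $L$, let $E$ be a set of edges, and let $\nu\le\mu$ be a current. For every $\epsilon>0$ there is a non-negative combination $\nu'$ of counting currents of loops avoiding $E$ such that*
$$|c(\nu')-c(\nu)|\le C\,L\sum_{e\in E}\nu_G(e)+\epsilon.$$

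*Proof.* Let $p$ be a legal path which crosses $E$ exactly $j(p)$ times. Delete those crossings, apply Lemma 3.2 to the remaining pieces, and let $\eta(p)$ be the sum of the counting currents of the resulting loops. The numbers of cuts, of loops and of discarded edges are each at most $13n(j(p)+1)$. By (3.3) there is thus $C=C(n,r)$ with
$$|c(\eta(p))-c(p)|\le C\,L\,(j(p)+1).$$
Put $\nu'=\frac1{2m}\sum_p\nu_G(p)\,\eta(p)$, where $p$ runs over the legal paths with $m$ edges. From (2.1) and (3.1) we get
$$\sum_p\nu_G(p)\le2\qquad\text{and}\qquad\sum_p\nu_G(p)\,j(p)=2m\sum_{e\in E}\nu_G(e).$$
By (2.1) again, a path $q$ with $s\le m$ edges occurs in the paths $p$ with total weight $(m-s+1)\,\nu_G(q)$. Hence (3.2) shows that $\frac1{2m}\sum_p\nu_G(p)\,c(p)$ tends to $c(\nu)$ as $m\to\infty$. Any sufficiently large $m$ will do. ∎

## 4. Separating ergodic components

We keep $\mu$ and $r$ fixed.

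### 4.1. Generic leaves

Call $\xi\in\Sigma$ *generic* if it lies in the support of $\mu$ and there is a vector $\theta(\xi)\in\mathbb R^V$ with
$$\max\big\{\,\big|c(u)-|u|\,\theta(\xi)\big|\ :\ u\text{ a subword of }\xi_{-R}\cdots\xi_R\big\}=o(R)\quad\text{as }R\to\infty.$$
By Birkhoff's theorem, applied to the shift and to its inverse, almost every $\xi$ is generic.

The function $\theta(\xi)$ is invariant under the shift and the flip. For any vector $\theta$, the restriction of $\mu$ to $\{\theta(\xi)=\theta\}$ is therefore a current, which we denote by $\mu^\theta$. Birkhoff's theorem also gives
$$c(\mu^\theta)=\|\mu^\theta\|\cdot\theta.\tag{4.1}$$

### 4.2. Colors

A sequence $(H_i)$ of train tracks for $\mu$ is *uniform at scale* $L_i\to\infty$ if there is $\delta>0$ such that
$$|e|\le L_i\quad\text{and}\quad\mu_{H_i}(e)\ge\delta/L_i$$
for every edge $e$ of every $H_i$.

Passing to a subsequence, we will always assume two more things about such a sequence. First, the underlying graphs are identified with each other, although labels and markings vary. Second, for each edge $e$ the quantities $|e|/L_i$ and $c(e)/|e|$, computed in $H_i$, converge. The edge is *long* if the first limit is positive, and *short* otherwise. We denote the second limit by $\theta_e$.

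Say that a sequence $(u_i)$ of reduced words, or of legal paths, *has color* $\theta$ if
$$\max\big\{\,\big|c(u)-|u|\,\theta\big|\ :\ u\text{ a subword of }u_i\big\}=o(L_i).$$
The following facts are immediate from the definitions and (3.3).

- **(C1)** Having color $\theta$ is preserved by taking subwords, inverses, and concatenations without cancellation of boundedly many words.
- **(C2)** If $(u_i)$ has color $\theta$, then $c(u_i)/|u_i|\to\theta$ along any subsequence on which $|u_i|/L_i$ is bounded away from 0. In particular, if for infinitely many $i$ the word $u_i$ contains the label of a long edge $e$ or its inverse, then $\theta_e=\theta$.
- **(C3)** If $\xi$ is generic, then subwords of $\xi$ lying within distance $O(L_i)$ of $\xi_0$ have color $\theta(\xi)$.

**Theorem 4.1.** *Let $e$ be a long edge of a uniform sequence, and put $\theta=\theta_e$. Then:*

1. *The labels of $e$ have color $\theta$, and there is a generic $\xi$ with $\theta(\xi)=\theta$.*
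2. *$L_i\cdot(\mu-\mu^\theta)_{H_i}(e)\to0$.*

*Proof.* Let $X_i$ be the set of generic $\xi$ whose central tile in $H_i$ is $e$ or $\bar e$. Suppose that $\xi$ lies in infinitely many $X_i$. Along those indices the labels of $e$ have color $\theta(\xi)$ by (C3), and so $\theta(\xi)=\theta$ by (C2).

By (3.1) and uniformity, $\mu(X_i)\ge2\delta|e|/L_i$, and this is bounded away from 0. Since $\mu$ is finite on $\Sigma$, in any infinite set of indices there are infinitely many $i$ for which the sets $X_i$ have a common point. Thus the desired $\xi$ exists, and every subsequence has a further subsequence along which the labels of $e$ have color $\theta$. This proves (1).

On the other hand, no point lies in infinitely many of the sets $X_i\cap\{\theta(\xi)\ne\theta\}$, so their measures tend to 0. By (3.1), applied to $\mu-\mu^\theta$, these measures equal $2|e|\,(\mu-\mu^\theta)_{H_i}(e)$. As $e$ is long, we get (2). ∎

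## 5. Approximating by primitive elements

Let $E$ be the set of long edges of a given color $\theta$. Theorem 4.1 and Lemma 3.3 let us move $\mu-\mu^\theta$ off $E$. By (4.1), any long loop of color $\theta$ can stand in for $\mu^\theta$. It remains to choose that loop so that the sum is separable.

### 5.1. Finding the loop

Let $E$ be a set of edges of a train track $H$. Say that a loop $g$ is *$E$-separable* if every non-negative combination of $\eta_g$ and of counting currents of loops avoiding $E$ is separable.

This holds if $g$ misses an edge of $E$. It also holds if $g$ crosses some $y\in E$ exactly once, counting both directions. Indeed, $y$ is then non-separating and $F=\pi_1(H\setminus y)*\langle g\rangle$.

**Lemma 5.1.** *Suppose that $E$ has at least two edges, and let $q$ be a legal path which crosses edges of $E$ at least $6n$ times. Then there is an $E$-separable legal loop which crosses $E$ and is a concatenation of at most ten subpaths of $q$ and $\bar q$.*

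*Proof.* Some oriented edge of $E$ occurs twice in $q$. Taking a closest such pair of occurrences, we find a subpath $g$ which is a legal loop, crosses $E$, and contains each oriented edge of $E$ at most once. By the remarks above, we are done unless $g$ crosses each edge of $E$ exactly once in each direction.

Assume that it does. Since $E$ has at least two edges, two cyclically consecutive crossings $x,y$ of $E$ belong to different unoriented edges. Up to cyclic permutation we have
$$g=x\,h\,y\,p_1\,\bar x\,p_2\,\bar y\,p_3\qquad\text{or}\qquad g=x\,h\,y\,p_1\,\bar y\,p_2\,\bar x\,p_3,$$
where the possibly trivial paths $h,p_1,p_2,p_3$ cross neither $x$ nor $y$ in either direction.

In the first case take $g'=y\,p_1\,\bar x\,\bar p_3$. It is a legal loop because $yp_1\bar x$ and $\bar yp_3x$ are legal. It crosses $y$ exactly once, so it is $E$-separable.

In the second case take $g'=(xhy)\,p_1\,(\bar y\bar h\bar x)\,p_3$. It is a legal loop because $xhy$, $yp_1\bar y$ and $\bar xp_3x$ are legal. Slide the terminal end of $x$ along $hy$; that is, replace $x$ by a new edge $x'$ representing $xhy$. No valence drops by more than one, so we obtain a marked graph, up to vertices of valence 2. In this graph $g'$ reads $x'p_1\bar x'p_3$, and loops avoiding $E$ are unchanged. None of them crosses $y$, so $g'$ is $E$-separable. ∎

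Say that $\mu$ is *$r$-approximable* if there are separable currents $\rho_i$ with $c(\rho_i)\to c(\mu)$.

**Proposition 5.2.** *Let $(H_i)$ be uniform at scale $L_i$, and let $\theta$ be such that the set $E$ of long edges $e$ with $\theta_e=\theta$ is non-empty. Then $\mu$ is $r$-approximable in each of the following cases:*

- (i) *There are legal paths $q_i$ in $H_i$ of color $\theta$, made of short edges, with $\liminf|q_i|/L_i>0$.*
- (ii) *$E$ has at least two edges.*

*Proof.* We first find, along a subsequence, $E$-separable legal loops $g_i$ of color $\theta$ with $\liminf|g_i|/L_i>0$.

In case (i), apply Lemma 3.2 to $q_i$. The single edges have total length $o(L_i)$, so the longest of the at most $6n$ loops is long enough. It has color $\theta$ by (C1), and it avoids $E$.

In case (ii), use Theorem 4.1 to choose a generic $\xi$ with $\theta(\xi)=\theta$. Let $q_i$ be a path of consecutive tiles of $\xi$ in $H_i$, starting with the central one, of length between $(12n+1)L_i$ and $(12n+2)L_i$. These paths have color $\theta$ by (C3).

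If, for infinitely many $i$, the path $q_i$ contains a run of short edges of total length at least $L_i$, then we are in case (i). Otherwise, for large $i$, the number $m$ of crossings of long edges satisfies
$$(12n+1)L_i\le mL_i+(m+1)L_i,$$
so $m\ge6n$. By (C2) all these long edges belong to $E$ once $i$ is large. Lemma 5.1 now provides $g_i$. It has color $\theta$ by (C1), and it is long enough because it crosses $E$.

Having found the loops, we apply Lemma 3.3 to $\mu-\mu^\theta$. In view of Theorem 4.1(2), we get combinations $\nu_i$ of loops in $H_i$ avoiding $E$ with $c(\nu_i)\to c(\mu-\mu^\theta)$. The currents
$$\rho_i=\nu_i+\frac{\|\mu^\theta\|}{|g_i|}\,\eta_{g_i}$$
are separable. By (3.3), (C2) and (4.1), we have $c(\rho_i)\to c(\mu-\mu^\theta)+\|\mu^\theta\|\,\theta=c(\mu)$. ∎

### 5.2. Proof of the main theorem

Proposition 5.2 says nothing about a color whose leaves just run back and forth along one long edge. The next lemma, proved in the appendix, will show that this cannot go on while that edge grows.

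**Lemma 5.3.** *Let $f:G'\to G$ be a homotopy equivalence of marked graphs which respects the markings and sends edges to reduced edge paths. Let $e'$ and $e$ be edges of $G'$ and $G$. If no edge other than $e'$ has an image crossing $e$, then $f(e')$ crosses $e$ at most twice.*

**Theorem 1.1.** *For $n\ge3$ the following are equivalent: (1) $\mu\in\mathcal M$; (2) $\omega(\mu)=0$; (3) in no basis is the Whitehead graph of $\mu$ 2-connected.*

*Proof.* If (3) fails, then by Lemma 2.1 the width is positive on a neighborhood of $\mu$. Thus (2) fails. So does (1), because weighted primitive elements have width zero.

Suppose now that (3) holds. If $\mu$ is separable, then (1) and (2) follow from Lemma 2.3 and (2.2). Assume that it is not, normalize so that $\|\mu\|=1$, and let $G_k$ and $L_k$ be given by Proposition 3.1. By (3.1), a longest edge of $G_k$ has weight at most $1/L_k$. Together with (2.2) this gives (2).

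To get (1) it suffices to prove that $\mu$ is $r$-approximable for every $r$. Indeed, the weights of shorter words are sums of weights of words of length $r$. It will thus follow that $\mu$ is a limit of separable currents, and these lie in the closed set $\mathcal M$ by Lemma 2.3.

Fix $r$. If $\inf_k\big(L_k\cdot\min_e\mu_{G_k}(e)\big)=0$, then we are done by Lemma 3.3, applied with $\nu=\mu$ and with $E$ consisting of one edge of smallest weight. We may therefore assume that there is $\delta>0$ with
$$\mu_{G_k}(e)\ge\delta/L_k\quad\text{for all }k\text{ and all edges }e\text{ of }G_k.\tag{5.1}$$

*Choosing two moments.* Take $k$ with $L_k\ge10$, and let $e'$ be a longest edge of $G_k$. For $j\le k$, let $\lambda_j$ be the largest length of an edge crossed by the image of $e'$ in $G_j$. We have $\lambda_0=1$, $\lambda_k=L_k$ and $\lambda_{j+1}\le3\lambda_j$. Let $j=j(k)$ be the largest index with $\lambda_j\le L_k/10$. The image of $e'$ under the map $f:G_k\to G_j$ then crosses an edge $e$ with
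$$L_k/30<|e|\le L_k/10.$$

By (5.1), and since $L_j\le L_k$, both sequences $(G_k)$ and $(G_{j(k)})$ are uniform at scale $L_k$. Pass to a common subsequence as in Section 4.2, along which moreover $e'$ and $e$ do not depend on $k$. Both edges are long. By Theorem 4.1 and (C2) we have $\theta_{e'}=\theta_e$. Call this vector $\theta$.

*Comparing them.* If either sequence has a second long edge of color $\theta$, then Proposition 5.2(ii) applies. Suppose that neither does. Then the following two statements hold for large $k$.

- The only long edge crossed by $f(e')$ is $e$. Indeed, a long edge crossed for infinitely many $k$ has color $\theta$, by Theorem 4.1 and (C2).
- The only edge of $G_k$ whose image crosses $e$ is $e'$. Indeed, an edge $b$ whose image does so for infinitely many $k$ is long. Its labels then have color $\theta_b$ by Theorem 4.1, and (C2) gives $\theta_b=\theta$.

By Lemma 5.3, the path $f(e')$ crosses $e$ at most twice. Removing these crossings leaves at most three legal paths made of short edges, of total length at least $\frac45L_k$. The longest has length at least $\frac4{15}L_k$. It has color $\theta$, because its label is a subword of that of $e'$. Hence Proposition 5.2(i) applies to $(G_{j(k)})$, and $\mu$ is $r$-approximable. ∎

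## 6. Orbit closures in $\mathcal C$

The proof of Theorem 1.4 has two parts: we shrink a current, and then we twist it. The shrinking rests on the following lemma, valid for $n\ge2$.

**Lemma 6.1.** *If $\omega(\mu)=0$, then $\overline{\mathrm{Out}(F)\cdot\mu}$ contains a separable current $\nu\le\mu$.*

*Proof.* We may assume that $\mu$ is not separable and that $\|\mu\|=1$. By Lemma 2.1 we can apply Proposition 3.1. Pass to a subsequence of $(G_k)$ such that:

- the underlying graphs are identified with each other;
- each edge either has a constant label or has length tending to $\infty$;
- $\mu_{G_k}(p)$ converges for every edge path $p$.

Let $G$ be the first track of this subsequence. The identifications define $\phi_k\in\mathrm{Out}(F)$ with $(\phi_k\mu)_G(p)=\mu_{G_k}(p)$, so $\phi_k\mu$ converges to a current $\nu$. At least one edge has length tending to $\infty$, and by (3.1) all such edges have $\nu$-weight zero. Thus $\nu$ is separable.

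If $\nu_G(p)>0$, then $p$ consists of edges with constant labels and is legal in $G_k$ for large $k$. So $G$ is a train track for $\nu$. Moreover, each non-zero term of the finite sum (3.2) for $\nu$ and $G$ is the limit of the corresponding terms for $\mu$ and $G_k$. It follows that $\nu(v)\le\mu(v)$ for every word $v$, and hence that $\nu\le\mu$. ∎

*Proof of Theorem 1.4.* Clearly (a) implies (b). Note that (b) means that $\inf_B\|\mu\|_B=0$, where $B$ runs over all bases.

*(b)⇒(c).* Let $P$ be a non-trivial free factor and $B$ a basis of $F$. Some edge of the Cayley tree of $B$ separates two points of $\partial P$. This gives $\omega(\mu|_P)\le\|\mu\|_B$.

*(c)⇒(b).* We prove this for all currents and in every rank, by induction on the rank. In rank 1, a current of width zero is zero. In higher rank take $\nu\le\mu$ as in Lemma 6.1, separable with respect to $F=P_1*P_2$. Free factors of $P_i$ are free factors of $F$ and the width is monotone, so $\nu|_{P_i}$ satisfies (c). By induction we can choose bases $B_i$ of $P_i$ which make
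$$\|\nu\|_{B_1\cup B_2}=\big\|\nu|_{P_1}\big\|_{B_1}+\big\|\nu|_{P_2}\big\|_{B_2}$$
as small as we like. Hence $0\in\overline{\mathrm{Out}(F)\cdot\nu}\subset\overline{\mathrm{Out}(F)\cdot\mu}$.

*(b)⇒(a).* We already know that $\omega(\mu)=0$. By Theorem 1.1 the orbit closure of $\mu$ is thus contained in $\mathcal M$.

For the other inclusion take $\nu_j\to0$ in the orbit of $\mu$. After passing to a subsequence there is a reduced two-letter word $ay$ with $\nu_j(ay)>0$ for all $j$. Since $n\ge3$, there is $b\in A$ different from $a^{\pm1}$ and $y^{\pm1}$. Let $D$ be the automorphism which sends $a$ to $ab$ and fixes the other generators. For every current $\nu$ and every $k\ge0$ we have
$$(D\nu)(x)=\nu(x)\text{ for all letters }x\ne b^{\pm1},\qquad|(D\nu)(b)-\nu(b)|\le\nu(a),\qquad(D^k\nu)(b)\ge k\,\nu(ay).\tag{6.1}$$

By density it suffices to check (6.1) for a cyclic word, and it is clear for powers of $b$. Write any other cyclic word as a sequence of letters different from $b^{\pm1}$, separated by powers of $b$. Between consecutive letters $x,x'$, the automorphism $D^k$ adds $k$ to the exponent if $x=a$, and subtracts $k$ if $x'=a^{-1}$. The net change is zero if $x'=x^{-1}$, so none of these letters cancels. All three claims follow.

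Fix $t>0$, and let $k_j$ be the least $k$ with $(D^k\nu_j)(b)\ge t$. By (6.1), the weight of $b$ in $D^{k_j}\nu_j$ tends to $t$, and the weights of the other generators tend to 0. Hence $D^{k_j}\nu_j\to t\eta_b$. The orbit closure of $\mu$ thus contains all weighted primitive elements, and so it contains $\mathcal M$. ∎

## 7. Orbit closures in $\mathcal{PC}$

*Proof of Theorem 1.3.* The closure of the orbit of $[\nu]$ contains $\mathcal{PM}$ by the theorem of Kapovich and Lustig quoted in the introduction. It clearly contains the classes of the non-zero elements of $\overline{\mathrm{Out}(F)\cdot\nu}$.

Conversely, suppose that $t_k\,\phi_k\nu\to\mu$, with $t_k>0$, $\phi_k\in\mathrm{Out}(F)$ and $\mu\notin\mathcal M$. By Theorem 1.1, the Whitehead graph of $\mu$ in some basis is 2-connected. Lemma 2.1 and (2.2) then show that
$$\omega(t_k\,\phi_k\nu)=t_k\,\omega(\nu)$$
stays between two positive constants for large $k$. So a subsequence of $(t_k)$ converges to some $t\in(0,\infty)$, and $\mu/t\in\overline{\mathrm{Out}(F)\cdot\nu}$. This proves the first claim.

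For the second claim it suffices to know that the orbit of $\nu$ meets each set $\{\|\cdot\|\le K\}$ in finitely many points, since it is then closed. For a counting current this holds because there are finitely many cyclic words of bounded length. For a current of full support it is proved in [KL3]. ∎

## 8. Currents dual to trees

We need three known facts about a tree $T$ in the closure of unprojectivized Outer space.

- There is a jointly continuous pairing $\langle T,\mu\rangle$, linear in $\mu$, such that $\langle T,\eta_g\rangle$ is the translation length of $g$ [KL2]. The current $\mu$ is *dual* to $T$ if $\langle T,\mu\rangle=0$.
- A current is dual to $T$ if and only if its support lies in the dual lamination $L(T)\subset\partial^2F$ [KL3].
- If $T$ is free and indecomposable, then $L(T)$ has a unique minimal sublamination $L_0$, and $L(T)\setminus L_0$ consists of finitely many $F$-orbits of leaves [CHR].

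*Proof of Theorem 1.5.* No leaf of $L(T)\setminus L_0$ is periodic, since it would generate a second minimal sublamination. An atom of a finite shift-invariant measure is periodic, so every current gives measure zero to the countable set $L(T)\setminus L_0$. Thus all non-zero currents dual to $T$ have support $L_0$. By Corollary 1.2 it suffices to find one of them in $\mathcal M$.

Take free simplicial trees $T_k\to T$, and let $g_k$ be a shortest loop in $T_k/F$. It is embedded and hence primitive. Being indecomposable, $T$ has dense orbits, so it has non-trivial elements of arbitrarily small translation length. Therefore $\langle T_k,\eta_{g_k}\rangle\to0$. Any accumulation point of $\eta_{g_k}/\|\eta_{g_k}\|$ is then a non-zero element of $\mathcal M$ dual to $T$. ∎

**Remark.** Freeness cannot be dropped. The boundary curve of a surface with one boundary component is dual to the tree of every measured lamination on that surface. Its Whitehead graph in a standard basis is a circle, so its counting current is not in $\mathcal M$.

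## Appendix A. Maps between one-edge splittings

*Proof of Lemma 5.3.* Let $m\ge1$ be the number of times that $f(e')$ crosses $e$. In the universal covers of $G'$ and $G$, collapse all edges except the lifts of $e'$ and $e$. We get minimal $F$-trees $S'$ and $S$ with trivial edge stabilizers, whose vertex stabilizers are non-trivial proper free factors. By assumption $f$ induces an equivariant map $S'\to S$ which sends vertices to vertices and each edge to a segment of $m$ edges. We take it to be linear on edges.

Suppose first that $e'$ separates $G'$. The stabilizer of a vertex of $S'$ then acts transitively on the incident edges, and it acts freely on the edges of $S$. So distinct incident edges have images starting in distinct directions. The map is thus locally injective, and hence injective. It is onto because $S$ is minimal. An equivariant bijection cannot send an interior point of an edge, which has trivial stabilizer, to a vertex of $S$. Therefore $m=1$.

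Suppose now that $e'$ does not separate. Then $F=P*\langle t\rangle$, where $P$ is the stabilizer of a vertex $s'$ and $[s',ts']$ is an edge of $S'$. Let $s\in S$ be the image of $s'$. Its stabilizer is a proper free factor containing the free factor $P$ of rank $n-1$, and so it equals $P$. Thus $S$ is the Bass–Serre tree either of an HNN extension of $P$ over the trivial group, or of a free product of $P$ with a cyclic group. In both cases $F=P*\langle t_0\rangle$ for some $t_0$ with $d(s,t_0s)\le2$.

Complete a basis of $P$ by $t_0$, and write $t=pwp'$, where $p,p'\in P$ and where the reduced word $w$ begins and ends with $t_0^{\pm1}$. All non-zero powers of $w$ also begin and end with $t_0^{\pm1}$. Hence there is no cancellation in an alternating product of such powers with non-trivial elements of $P$. Since $P$ and $w$ generate $F$, the letter $t_0$ must be a power of $w$, and so $w=t_0^{\pm1}$. As $P$ fixes $s$, we conclude that
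$$m=d(s,ts)=d(s,t_0^{\pm1}s)\le2.\qquad∎$$
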